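\documentclass{epl2}
\usepackage{amsmath, amssymb}

\title{A connectivity criterion for intra-layer synchronization in multiplex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\abstract{We consider $N$ Stuart-Landau oscillators with no links among them, each attached to one node of a detuned oscillatory network that acts as a medium. Simulations have shown that the two layers can synchronize internally without locking to each other. Let $a$ be the growth rate, $\Delta$ the detuning, $\lambda$ the inter-layer coupling, $\lambda_z$ the coupling in the medium and $\gamma_2$ its algebraic connectivity. We prove that this regime is stable throughout the range in which it exists, with no weak-coupling assumption, whenever $\lambda_z\gamma_2\ge 4(a-\lambda)+\Delta^2/(a-\lambda)$. The bound does not depend on $N$ and cannot be lowered by any constant factor. It is not enough that the medium can synchronize: the regime is always unstable for small $\lambda_z\gamma_2$, and we find the exact threshold in the weak-coupling limit. For Kuramoto oscillators the regime is unstable on every medium.}

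\begin{document}

\maketitle

\section{Introduction}

Many populations of oscillators reach a common rhythm although their members never interact directly \cite{book}. Yeast cells and catalytic particles, for instance, communicate through the solution that surrounds them, and they oscillate together only above a critical density \cite{demonte,taylor}. When the medium is extended and has its own dynamics, one has to ask how well connected it must be to carry the synchronizing signal.

Gambuzza, Frasca and G\'omez-Garde\~nes \cite{GFG} described this situation with a multiplex of Stuart-Landau (SL) oscillators, in which one layer has no links and the other is a detuned network. They discovered a regime of \emph{intra-layer coherence} (ILC), where each layer is synchronized while the two layers drift apart. On the basis of simulations, they proposed that any topology able to synchronize the medium supports ILC, and they reported a density threshold. They also argued that amplitude dynamics is indispensable. The stability of the regime was not analyzed.

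The closest analytical results concern remote synchronization, in which the leaves of a star lock through a detuned hub \cite{bergner,gambuzza13}. Vlasov and Bifone \cite{vlasov} showed that, for phase oscillators, this state is neutral in the Kuramoto star and can be stabilized by a phase lag. For a chain of three SL oscillators it was derived by second-order phase reduction by Kumar and Rosenblum \cite{kumar} and by von der Gracht, Nijholt and Rink \cite{gracht}, in both cases for weak coupling. The explicit conditions of Katriel \cite{katriel} for a well-mixed environment also require weak coupling. Master stability functions \cite{pecora} have been extended to multiplexes \cite{tang,berner,review}, but the exponents along a time-dependent synchronous orbit are generally computed numerically. Finally, the conditions of Ref.~\cite{menara} for cluster synchronization rely on links inside each cluster, which are absent here.

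In this paper we determine the stability of ILC analytically. The main result is an explicit condition on the algebraic connectivity of the medium, Eq.~(\ref{eq:criterion}), which guarantees stability for every network size and every inter-layer coupling at which ILC exists. Its constant is optimal. We also show that a weakly connected medium always destabilizes ILC, which corrects the topological condition proposed in Ref.~\cite{GFG} and yields a density threshold.

\section{The model}

The state of node $j=1,\dots,N$ in layer $\alpha=x,z$ is $u_j^\alpha\in\mathbb{C}$, and it obeys \cite{GFG}
\begin{equation}
\label{eq:model}
\begin{aligned}
\dot u_j^x&=(a+\mathrm{i}\omega_j^x-|u_j^x|^2)u_j^x+\lambda(u_j^z-u_j^x),\\
\dot u_j^z&=(a+\mathrm{i}\omega_j^z-|u_j^z|^2)u_j^z+\lambda(u_j^x-u_j^z)-\lambda_z\sum_{l}L_{jl}u_l^z ,
\end{aligned}
\end{equation}
with $a,\lambda,\lambda_z>0$ and $N\ge2$. The medium is a connected undirected graph, possibly weighted. Its Laplacian $L$ has eigenvalues $0=\gamma_1<\gamma_2\le\dots\le\gamma_N$, and $\gamma_2$ is its algebraic connectivity.

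We take $\omega_j^\alpha=\omega^\alpha$, and add a small spread of frequencies afterwards. We write $b=a-\lambda$ and $\Delta=\omega^z-\omega^x$. By complex conjugation we may assume $\Delta>0$.

An ILC solution has $u_j^x=x(t)$ and $u_j^z=z(t)$ for all $j$, amplitudes that do not die out, and a phase difference $\phi=\arg z-\arg x$ that winds indefinitely. We call it stable if, up to a common rotation of all phases, its orbit attracts all nearby solutions exponentially.

\section{Exact solution for intra-layer coherence}

When both layers are synchronized, Eqs.~(\ref{eq:model}) reduce to two coupled SL oscillators, whose locking, drift and amplitude death are well known \cite{aronson,millan}. In particular, ILC requires
\begin{equation}
\label{eq:window}
0<\lambda<\min(a,\Delta/2).
\end{equation}
To see this, let $\Sigma=|x|^2+|z|^2$ and $x^*z=\xi_1+\mathrm{i}\xi_2$, so that $\Sigma\ge2|\xi_2|$. One finds $\dot\xi_1=(2b-\Sigma)\xi_1+\lambda\Sigma-\Delta\xi_2$. If $\Delta\le2\lambda$, then $\dot\xi_1\ge(2b-\Sigma)\xi_1$, so $\xi_1$ changes sign at most once and $\phi$ cannot wind. If $\Delta>2\lambda$, the quantity $I=\Delta\Sigma-4\lambda\xi_2$ lies between $(\Delta\pm2\lambda)\Sigma$ and obeys $\dot I=(2b-\Sigma)I-\Delta(|z|^2-|x|^2)^2$. It therefore tends to zero when $b\le0$.

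From now on we assume (\ref{eq:window}). The set $|x|=|z|=\rho$ is invariant, and on it
\begin{equation}
\label{eq:reduced}
\dot\phi=\Delta-2\sigma,\qquad \dot\rho=(b+c-\rho^2)\rho,
\end{equation}
where $c=\lambda\cos\phi$ and $\sigma=\lambda\sin\phi$. The phase $\phi$ advances by $2\pi$ in a time $T=2\pi/\Omega$, with $\Omega=\sqrt{\Delta^2-4\lambda^2}$. It is convenient to define
\begin{equation}
\label{eq:params}
\begin{gathered}
M=\sqrt{\Delta^2+4b^2},\qquad C=\cos\phi_0=\frac{2b}{M},\qquad S=\sin\phi_0=\frac{\Delta}{M},\\
\varepsilon=\frac{2\lambda}{\Delta},\qquad E=\frac{2\lambda}{M}=\varepsilon S,\qquad w=\sqrt{1-\varepsilon^2},\qquad W=\sqrt{1-E^2},
\end{gathered}
\end{equation}
so that $0<w<W<1$. The equation for $1/\rho^2$ is linear, and substitution shows that its periodic solution is
\begin{equation}
\label{eq:orbit}
\rho^2=b\,n,\qquad n=\frac{W^2}{1-E\cos(\phi-\phi_0)}\le 1+E .
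\end{equation}
This is the ILC state that we study.

We denote by $\langle F\rangle$ the time average over one period and by $\overline F$ the uniform average over $\phi$. Since $\dot\phi=\Delta(1-\varepsilon\sin\phi)$ and $n/W$ is a Poisson kernel,
\begin{equation}
\label{eq:averages}
\langle(1-\varepsilon\sin\phi)F\rangle=w\overline F,\qquad
\overline{n\,e^{\mathrm{i}m\phi}}=W\tau^m e^{\mathrm{i}m\phi_0}\quad(m\ge0),
\end{equation}
where $\tau=E/(1+W)$ satisfies $E\tau=1-W$ and $\tau^2=(1-W)/(1+W)$. From $\ddot\phi=-2c\dot\phi$ we get $\langle c\rangle=0$, and then Eq.~(\ref{eq:reduced}) gives $\langle n\rangle=1$. Also $\langle\sin\phi\rangle=(1-w)/\varepsilon$. Hence the inter-layer order parameter of Ref.~\cite{GFG} is exactly
\begin{equation}
r^{zx}=|\langle e^{\mathrm{i}\phi}\rangle|=\frac{2\lambda}{\Delta+\Omega}<1 .
\end{equation}

To study stability we write $u_j^x=x(1+p_j)$ and $u_j^z=z(1+q_j)$, linearize, and project on the eigenvectors of $L$ \cite{pecora}. Each mode obeys
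\begin{equation}
\label{eq:var}
\begin{aligned}
\dot p&=-2\rho^2\,\mathrm{Re}\,p+\lambda e^{\mathrm{i}\phi}(q-p),\\
\dot q&=-2\rho^2\,\mathrm{Re}\,q+\lambda e^{-\mathrm{i}\phi}(p-q)-\kappa q,
\end{aligned}
\end{equation}
with $\kappa=\lambda_z\gamma_m$. Let $\Lambda(\kappa)$ be the largest real part of the Floquet exponents of Eqs.~(\ref{eq:var}). Setting $p=R+U+\mathrm{i}(\Theta-\Phi)$, $q=R-U+\mathrm{i}(\Theta+\Phi)$ and $k=\kappa/2$, we obtain the real form
\begin{equation}
\label{eq:real}
\begin{aligned}
\dot R&=-2\rho^2R-2\sigma\Phi-k(R-U), &\quad \dot\Phi&=-2c\Phi-k(\Phi+\Theta),\\
\dot U&=-2(\rho^2+c)U+k(R-U), &\quad \dot\Theta&=-2\sigma U-k(\Phi+\Theta).
\end{aligned}
\end{equation}

For $k=0$ this system is triangular, with exponents $-2b,-2b,0,0$. The two zeros correspond to a time shift and to a common rotation. Once the rotation is removed, by measuring all phases relative to one node, the ILC state is a periodic orbit. The standard theory of periodic orbits \cite{hale} then shows that it is stable if $\Lambda(\lambda_z\gamma_m)<0$ for all $m\ge2$, and unstable if one of these numbers is positive.

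A stable orbit of this kind is hyperbolic, so it persists and remains stable under small changes of the individual frequencies $\omega_j^\alpha$ \cite{hale}. On the perturbed orbit the phase differences within each layer are small and periodic, while those between the layers advance by $2\pi$ per period. Each layer therefore keeps one common mean frequency, different from that of the other layer.

We can now settle the case of phase oscillators. In the Kuramoto multiplex the amplitudes are fixed, but the equation for $\phi$ is unchanged, so the drifting solution does exist. Its perturbations obey the equations for $\Phi$ and $\Theta$ in (\ref{eq:real}) with $U=0$. Putting $\Phi=\dot\phi A$ and $\Theta=-B$ gives
\begin{equation}
\dot A=-kA+kB/\dot\phi,\qquad \dot B=-kB+k\dot\phi A .
\end{equation}
The off-diagonal coefficients are positive. By Perron's theorem, the leading Floquet solution has $A,B>0$. Averaging the derivative of $\ln(AB)$, we find
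\begin{equation}
2\Lambda=k\left\langle\frac{B}{\dot\phi A}+\frac{\dot\phi A}{B}-2\right\rangle\ge0 .
\end{equation}
Equality would require $B\equiv\dot\phi A$, which makes $A$, $B$ and hence $\dot\phi$ constant. This is impossible for $\lambda>0$. Thus \emph{in the Kuramoto multiplex ILC is unstable for all couplings and on every medium}. This proves the absence of attracting ILC asserted in Ref.~\cite{GFG}, and identifies instability as its cause.

\section{Stability of ILC in multiplex networks}

Our main result is that, \emph{for all parameters satisfying} (\ref{eq:window}),
\begin{equation}
\label{eq:main}
\Lambda(\kappa)<\lambda^2\left(\frac1\kappa-\frac1{\kappa_0}\right)\quad\text{for every }\ \kappa\ge\kappa_0=\frac{M^2}{b}.
\end{equation}
\emph{Consequently, ILC is stable on every medium such that}
\begin{equation}
\label{eq:criterion}
\lambda_z\gamma_2\ \ge\ 4(a-\lambda)+\frac{\Delta^2}{a-\lambda}.
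\end{equation}

The proof has three steps. We construct a periodic quadratic form, bound its growth rate at each instant, and average this bound over the orbit. Only the amplitudes in layer $x$ are damped, so the form needs a cross term that transfers this damping to the phases. Cross terms and time-dependent metrics are familiar tools from hypocoercivity \cite{villani} and contraction analysis \cite{slotine}. The work lies in finding a form that is effective over the whole range (\ref{eq:window}).

We first construct the form. The variables $P=p/\sqrt{\dot\phi}$ and $Q=q/\sqrt{\dot\phi}$ have the same Floquet exponents as $p$ and $q$, and obey
\begin{equation}
\begin{aligned}
\dot P&=-2\rho^2\,\mathrm{Re}\,P-\mathrm{i}\sigma P+\lambda e^{\mathrm{i}\phi}Q,\\
\dot Q&=-2\rho^2\,\mathrm{Re}\,Q+(\mathrm{i}\sigma-\kappa)Q+\lambda e^{-\mathrm{i}\phi}P .
\end{aligned}
\end{equation}
We identify $\mathbb{C}$ with $\mathbb{R}^2$ and introduce the matrices
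\[
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J=ZX .
\]
The terms of $\dot P$ that contain $P$ are then $(-\rho^2-\rho^2Z+\sigma J)P$. Define
\begin{equation}
\label{eq:V}
V=|Y|^2+|Q|^2,\qquad Y=e^{-\eta X/2}P,\qquad \sinh\eta=\beta=\frac{4\rho^2\sigma}{M^2}=ECn\sin\phi .
\end{equation}
The form $V$ is periodic and positive definite. From Eqs.~(\ref{eq:reduced}) and (\ref{eq:params}),
\begin{equation}
\label{eq:beta}
\sigma\beta=\rho^2E^2\sin^2\phi,\qquad \dot\beta=2\rho^2\left[E\sin(\phi+\phi_0)-\beta\right].
\end{equation}
Since $Z$ and $J$ anticommute with $X$, and $JX=Z$,
\[
\begin{aligned}
\dot Y={}&\Big[-\rho^2-(\rho^2\cosh\eta-\sigma\sinh\eta)Z-\tfrac12\dot\eta X\\
&\quad+(\sigma\cosh\eta-\rho^2\sinh\eta)J\Big]Y+\lambda e^{-\eta X/2}(e^{\mathrm{i}\phi}Q).
\end{aligned}
\]
Let $h=\cosh\eta-1$. The largest eigenvalue of the symmetric part of the matrix in brackets is $-\rho^2\zeta$, where
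\begin{equation}
\label{eq:zeta}
1-\zeta=\sqrt{(1+h-E^2\sin^2\phi)^2+(\dot\eta/2\rho^2)^2}.
\end{equation}
The mixed terms in $\dot V/2$ combine through $e^{-\eta X/2}+e^{\eta X/2}=2\cosh(\eta/2)$. Therefore
\begin{equation}
\label{eq:Vdot}
\tfrac12\dot V\le-\rho^2\zeta|Y|^2+2\lambda\cosh(\eta/2)\,|Y||Q|-\kappa|Q|^2 .
\end{equation}

Next we bound the growth rate. We square Eq.~(\ref{eq:zeta}) and use $(1+h)^2=1+\beta^2$ and $|\dot\eta|\le|\dot\beta|$. By Eq.~(\ref{eq:beta}),
\[
\beta^2+(\dot\beta/2\rho^2)^2=E^2\sin^2(\phi+\phi_0)-\beta\dot\beta/\rho^2 ,
\]
and so
\begin{equation}
\label{eq:g0}
-\rho^2\zeta\le\frac{bn}{2}\left(E^2H-2hE^2\sin^2\phi-\zeta^2\right)-\frac{\beta\dot\beta}{2},
\end{equation}
where
\[
H=\sin^2(\phi+\phi_0)-2\sin^2\phi+E^2\sin^4\phi .
\]
We have $n\le2$ and $E^2C^2=\varepsilon^2S^2C^2\le\varepsilon^2/4$, and Eq.~(\ref{eq:zeta}) gives $\zeta\le E^2$. With $\zeta_+=\max(\zeta,0)$, it follows that
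\[
h\le\frac{\beta^2}{2}\le\frac12,\qquad \delta\equiv\frac{\rho^2\zeta_+}{\kappa_0}=\frac{nC^2\zeta_+}{4}\le\frac18 .
\]
If $g+\kappa>0$, the largest eigenvalue of $\left(\begin{smallmatrix}g&\ell\\ \ell&-\kappa\end{smallmatrix}\right)$ is at most $g+\ell^2/(g+\kappa)$. We apply this to (\ref{eq:Vdot}) with $\kappa\ge\kappa_0$. Using $\cosh^2(\eta/2)=1+h/2$ and $\lambda^2/\kappa_0=bE^2/4$, we get
\[
\frac{\dot V}{2V}\le-\rho^2\zeta+\frac{\lambda^2}{\kappa}\,\frac{1+h/2}{1-\delta}
\le-\rho^2\zeta+\frac{\lambda^2}{\kappa}+\frac{bE^2}{4}\left(\frac h2+\frac{8\delta}{5}\right).
\]
Inserting (\ref{eq:g0}) yields
\begin{equation}
\label{eq:rate}
\begin{aligned}
\frac{\dot V}{2V}\le{}&\frac{\lambda^2}{\kappa}+\frac{bE^2}{2}\,nH-\frac{\beta\dot\beta}{2}\\
&+bE^2h\left(\frac18-n\sin^2\phi\right)+bn\left(\frac{E^2C^2\zeta_+}{10}-\frac{\zeta^2}{2}\right).
\end{aligned}
\end{equation}
The two terms in the second line are small. With $y=n\sin^2\phi$ we have $h\le E^2C^2ny/2$ and $y(\frac18-y)\le\frac1{256}$, so the first is at most $bnE^4C^2/512$. Maximizing over $\zeta$, the second is at most $bnE^4C^4/200$. Their sum is thus below $bnE^4C^2/128\le bnE^2\varepsilon^2/512$. Since $\beta\dot\beta$ has zero mean and $\langle n\rangle=1$, we conclude that
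\begin{equation}
\label{eq:averaged}
\Lambda(\kappa)\le\frac{\lambda^2}{\kappa}+\frac{bE^2}{2}\left(\langle nH\rangle+\frac{\varepsilon^2}{256}\right).
\end{equation}

It remains to estimate $\langle nH\rangle$. Equation~(\ref{eq:averages}) with $F=n$ and with $F=n\sin\phi$ gives
\[
\langle n\sin\phi\rangle=\frac{1-wW}{\varepsilon},\qquad
s\equiv\langle n\sin^2\phi\rangle=\frac1{1+w}+wS^2\tau^2 .
\]
Multiplying the identity $n(1-EC\cos\phi-ES\sin\phi)=W^2$ by $\sin\phi$ and averaging, we obtain
\[
SC\,\langle n\sin\phi\cos\phi\rangle=S^2\left(1-s-\frac{wW}{1+W}\right).
\]
For the quartic term we write
\[
\langle n\sin^2\phi\cos^2\phi\rangle=wW^2\,\overline{\left(\frac{\sin^2\phi\cos^2\phi}{(1-\varepsilon\sin\phi)(1-E\cos(\phi-\phi_0))}\right)}\ \ge\ \frac{wW^2}{8}.
\]
The inequality holds because the denominators at $\phi$ and $\phi+\pi$ have product at most $1$, so the mean of their inverses is at least $1$. Thus $\langle n\sin^4\phi\rangle\le s-wW^2/8$. Collecting these results, and using $\tau^2+2W/(1+W)=1$ in the second line,
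\[
\begin{aligned}
-\langle nH\rangle&\ge s\left[1+S^2(3+w^2)\right]-3S^2+\frac{2S^2wW}{1+W}+\frac{E^2wW^2}{8}\\
&=\frac12+\frac{\varepsilon^2(1-4wS^2)}{2(1+w)^2}+w(3+w^2)S^4\tau^2+\frac{E^2wW^2}{8}.
\end{aligned}
\]
Now $\tau^2\ge\varepsilon^2S^2/4$, $W\ge w$, $(1+w)^2\ge4w$ and $3+w^2\ge4\sqrt w$. Hence
\[
-\langle nH\rangle\ge\frac12+\frac{\varepsilon^2(1-K)}{2(1+w)^2},\qquad K=w\left[(4-w^3)S^2-8w^{3/2}S^6\right].
\]
Maximizing over $S^2\ge0$ gives $K\le[\sqrt w\,(4-w^3)^3/54]^{1/2}$. The function $\sqrt w\,(4-w^3)^3$ is largest at $w^3=4/19$, where it equals $(4/19)^{1/6}(72/19)^3<43$. Therefore $K<9/10$, and
\begin{equation}
\label{eq:H}
\langle nH\rangle\le-\frac12-\frac{\varepsilon^2}{80}.
\end{equation}
Equations (\ref{eq:averaged}) and (\ref{eq:H}) give $\Lambda(\kappa)<\lambda^2/\kappa-bE^2/4$. This is Eq.~(\ref{eq:main}), and the proof is complete.

As an illustration, take the parameters of the ten-node example of Ref.~\cite{GFG}, without frequency spread: $a=1$, $\Delta=1.5$, $\lambda=0.7$, $\lambda_z=3.5$ and an all-to-all medium. Then $\lambda_z\gamma_2=35$ and $\kappa_0=8.7$, so ILC is stable, with $r^{zx}\simeq0.69$. The limit $\lambda=\Delta/2=0.75$ in (\ref{eq:window}) agrees with the upper edge of the ILC region reported there. That work also reports a loss of ILC at large $\lambda_z$. By Eq.~(\ref{eq:criterion}), no such loss of stability occurs when the oscillators within each layer are identical.

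The proof also covers remote synchronization. Consider a star of identical leaves whose hub is coupled with strength $\lambda/N$ to each leaf, while each leaf is coupled with strength $\lambda$ to the hub. Its synchronous orbit is again (\ref{eq:orbit}), and differences between leaves obey the first of Eqs.~(\ref{eq:var}) with $q=0$. By (\ref{eq:g0}) and (\ref{eq:H}), their exponent is at most $-\langle\rho^2\zeta\rangle<-\lambda^2/\kappa_0$. Remote synchronization in this star is therefore stable for any number of leaves and over the entire range (\ref{eq:window}), not only at weak coupling.

\section{Weakly connected media}

We now show that a condition such as (\ref{eq:criterion}) is unavoidable. The isolated medium has transverse exponents $-\kappa$ and $-\kappa-2a$, so its own synchronous state is stable on every connected graph. Nevertheless, \emph{for all parameters satisfying} (\ref{eq:window}), \emph{ILC is unstable when $\lambda_z\gamma_2$ is small enough}. More precisely,
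\begin{equation}
\label{eq:slope}
\Lambda(\kappa)=\frac{\kappa}{2}\left(\sqrt G-1\right)+O(\kappa^2),\qquad G=\frac1w\left(W+\frac{S^2E^2}{W}\right)>1 .
\end{equation}

To derive this, note that at $k=0$ Eqs.~(\ref{eq:real}) have the two-parameter family of periodic solutions $(R,U,\Phi,\Theta)=(A\dot n/n,\,0,\,A\dot\phi,\,B)$, with constant $A$ and $B$. The double multiplier $1$ is thus semisimple, and the monodromy matrix is analytic in $k$. The first-order shifts $k\nu$ of the two zero exponents are then fixed by the solvability conditions at order $k$ \cite{kato}.

At that order the equation for $R$ is always solvable. The equation for $U$ gives $U=kA\dot\phi\,v$, where $v$ is the periodic solution of
\[
\dot v+2\rho^2v=\frac{\mathrm{d}\ln n}{\mathrm{d}\phi}=-\frac{En\sin(\phi-\phi_0)}{W^2}.
\]
Equations (\ref{eq:reduced}) and (\ref{eq:beta}) give $\dot n+2\rho^2n=Mn(C+E\cos\phi)$ and $\frac{\mathrm{d}}{\mathrm{d}t}(n\sin\phi)+2\rho^2n\sin\phi=Mn\sin(\phi+\phi_0)$. From these one verifies that
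\[
v=-\frac{S}{MW^2}\,(2-2n+\varepsilon n\sin\phi).
\]
Periodicity of the corrections to $\Phi/\dot\phi$ and to $\Theta$ requires
\[
(\nu+1)A=-\langle1/\dot\phi\rangle\,B,\qquad (\nu+1)B=-\Omega\left(1+\overline{2\sigma v}\right)A .
\]
Here $\langle1/\dot\phi\rangle=1/(w\Omega)$. Equation~(\ref{eq:averages}) gives $\overline{n\sin\phi}=W\tau S$ and $\overline{n\sin^2\phi}=W[W/(1+W)+\tau^2S^2]$, so that $1+\overline{2\sigma v}=W+S^2E^2/W$. Hence $(\nu+1)^2=G$. The two roots are distinct, and $G>1$ because $W>w$. This proves Eq.~(\ref{eq:slope}).

For weak inter-layer coupling the transition between the two behaviors can be located exactly. Fix $a$, $\Delta$ and $\kappa>0$, and write $p=p_1+\mathrm{i}p_2$ and $q=q_1+\mathrm{i}q_2$. At $\lambda=0$ the leading multiplier is simple and its Floquet solution is $p_2=1$, so both depend analytically on $\lambda$. To first order, the other components are the periodic solutions of
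\[
\dot p_1=-2ap_1+\sigma,\qquad \dot q_1=-(2a+\kappa)q_1+\sigma,\qquad \dot q_2=-\kappa q_2+c,
\]
with $\phi=\Delta t$. The equation for $p_2$ reads $\dot p_2=c(q_2-p_2)+\sigma(q_1-p_1)$. We divide it by $p_2$ and average, recalling that $\langle c\rangle=0$ exactly. This gives $\Lambda=\langle cq_2+\sigma(q_1-p_1)\rangle+O(\lambda^3)$, that is,
\begin{equation}
\label{eq:weak}
\Lambda(\kappa)=\frac{\lambda^2}{2}\left[f(\kappa)+f(\kappa+2a)-f(2a)\right]+O(\lambda^3),\qquad f(y)=\frac{y}{y^2+\Delta^2}.
\end{equation}
The negative term is the synchronizing effect of the amplitude response of layer $x$, which also underlies the three-node results of Refs.~\cite{kumar,gracht}. The two positive terms come from the local phase and amplitude response of the medium, which its connectivity has to suppress.

Clearing denominators, the bracket in (\ref{eq:weak}) has the sign opposite to that of
\begin{equation}
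\label{eq:cubic}
\Pi(\kappa)=a\kappa^3-\Delta^2\kappa^2-a(8a^2+\Delta^2)\kappa-(8a^4+2a^2\Delta^2+\Delta^4).
\end{equation}
By Descartes' rule, $\Pi$ has exactly one positive root $\kappa_c$. Therefore, \emph{on any given medium and for all sufficiently small $\lambda$, ILC is stable if $\lambda_z\gamma_2>\kappa_c$ and unstable if $\lambda_z\gamma_2<\kappa_c$}. For $a=1$ and $\Delta=1.5$ the root is $\kappa_c\simeq5.00$.

This threshold shows that the criterion (\ref{eq:criterion}) is tight. As $\lambda\to0$, $\kappa_0$ tends to $\bar\kappa=4a+\Delta^2/a=2/f(2a)$. Since $f(y)<1/y$, we have $\kappa_c<\bar\kappa$. On the other hand $\Pi(\Delta^2/a)<0$ and, with $d=\Delta^2/a^2$,
\[
\Pi(3\bar\kappa/4)=a^4\left(-5+\tfrac14d-\tfrac{19}{16}d^2-\tfrac{9}{64}d^3\right)<0 .
\]
Thus
\begin{equation}
\max\left(\frac34\bar\kappa,\ \frac{\Delta^2}{a}\right)<\kappa_c<\bar\kappa ,
\end{equation}
and $\kappa_c/\bar\kappa\to1$ as $\Delta/a\to\infty$. The criterion would therefore be false if its right-hand side were multiplied by any constant smaller than $1$. In the opposite limit, $a/\Delta\to\infty$, Eq.~(\ref{eq:cubic}) gives $\kappa_c\sim(1+\sqrt5)\,a$. The required connectivity diverges as the amplitudes become rigid, in agreement with the instability of the Kuramoto multiplex.

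These results separate families of networks that all synchronize in isolation. On a ring $\gamma_2=4\sin^2(\pi/N)$, so by Eq.~(\ref{eq:slope}) ILC is unstable on all sufficiently large rings, whatever the fixed couplings. On any family with $\gamma_2$ bounded away from zero, a single value of $\lambda_z$ makes ILC stable at every size.

Finally, consider a geometric medium, in which $N$ points in the plane are linked when their distance is below a fixed range. Raising the density by contracting the configuration can only add links. The algebraic connectivity therefore grows monotonically \cite{fiedler}, up to its all-to-all value $N$. If $\lambda_zN\ge\kappa_0$, ILC is stable at all densities beyond the first one at which (\ref{eq:criterion}) holds. At weak coupling the onset is sharp. Suppose that $\lambda_zN>\kappa_c$ and that none of the finitely many graphs encountered has $\lambda_z\gamma_2=\kappa_c$. Then, for small $\lambda$, ILC is stable exactly above the density at which $\lambda_z\gamma_2$ jumps past $\kappa_c$. This gives a mechanism for the quorum-sensing-like transition observed in Ref.~\cite{GFG}.

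\section{Conclusions}

We have proved that a layer of unconnected SL oscillators can be stably synchronized by a medium to which it does not lock. This holds for every inter-layer coupling below locking and amplitude death, and on every medium that satisfies the size-independent condition (\ref{eq:criterion}), whose constant is optimal. ILC is always unstable when the algebraic connectivity is too small, and at weak coupling the threshold is the positive root of the cubic (\ref{eq:cubic}). In the Kuramoto multiplex the drifting state exists but is never stable.

Three questions remain open. The stability proved here is local, and we have not described the basin of attraction. The tolerated frequency spread is positive but has not been quantified, so the $5\%$ spread simulated in Ref.~\cite{GFG} is not necessarily covered. Lastly, at finite $\lambda$ we have shown that $\Lambda$ is positive for small $\kappa$ and negative for $\kappa\ge\kappa_0$, but not how many times it changes sign in between.

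\end{document}
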